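\documentclass[11pt]{article}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\title{\large {\bf Identities of solvable Jordan nilalgebras\\ and the Specht problem for Lie algebras.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We work over a field of characteristic zero. We embed the ordered set of all non-trivial varieties of Lie algebras into the lattice of varieties of Jordan nilalgebras of index $4$ and derived length at most $3$. A Lie variety has a finite basis of identities if and only if its image has one. Hence a positive solution of the Specht problem for this small class of Jordan algebras would solve the Specht problem for all Lie algebras. The same is true for the identities of Jordan superalgebras in three variables. We also compare the codimensions on the two sides. The result is a reduction: neither Specht problem is solved here.
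\end{abstract}

\section*{Introduction}

Kemer proved that every variety of associative algebras over a field of characteristic zero is defined by finitely many identities \cite{Kem}. His proof passes to finitely generated superalgebras and replaces them by finite dimensional ones. The method has been carried over to group gradings \cite{AB} and to involutions \cite{Svi1}, \cite{Svi2}, \cite{AGK}.

In an algebra with involution the symmetric elements form a Jordan algebra and the skew-symmetric elements form a Lie algebra. For both of these classes the finite basis problem in characteristic zero remains open; for Lie algebras see \cite[Problem 8.9]{Dren}.

More is known on the Jordan side. Varieties of metabelian Jordan algebras are finitely based \cite{Med}, and Vais and Zelmanov proved Kemer's theorem for finitely generated Jordan algebras \cite{VZ}. Two further steps therefore suggest themselves. One is to go from derived length two to derived length three. The other is to go from finitely generated algebras to finitely generated superalgebras, as Kemer's method requires. We show that each of these steps contains the whole Specht problem for Lie algebras.

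Throughout the paper $F$ is a field of characteristic zero. Let $\mathfrak K$ be the variety of commutative $F$-algebras defined by
\begin{equation}\label{K}
(x^2y)x=0,\qquad x^2(yx)=0,\qquad ((x_1x_2)(x_3x_4))(x_5x_6)=0 .
\end{equation}
The first two identities imply the Jordan identity and $x^4=0$. The third implies solvability of derived length at most $3$. A variety is called {\it Specht} if it and all its subvarieties are finitely based. Our main result is the following.\\ \\
{\bf Theorem \ref{main}} \ \ {\it To every non-trivial variety $\mathfrak V$ of Lie algebras there corresponds a variety $\mathfrak J(\mathfrak V)\subseteq\mathfrak K$ such that
\begin{enumerate}
\item $\mathfrak V\subseteq\mathfrak W$ if and only if $\mathfrak J(\mathfrak V)\subseteq\mathfrak J(\mathfrak W)$;
\item $\mathfrak V$ is finitely based if and only if $\mathfrak J(\mathfrak V)$ is finitely based.
\end{enumerate}
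In particular, if $\mathfrak K$ is Specht, then every variety of Lie algebras over $F$ is finitely based.}\\

This falls short of a solution of either problem. We do not decide whether $\mathfrak K$ is Specht, and we do not prove the converse of the last assertion.

The algebras used in the proof are known. They are Grassmann envelopes of a non-unital form of the Jordan double of a Lie algebra. This double is a special case of the Kantor double, and Petrogradsky and Shestakov used it to transfer growth of finitely generated algebras \cite{PS}. The closest earlier work is that of Popov \cite{Pop}. He studied the Jordan variety given by the first and third identities of (\ref{K}), constructed algebras of this variety from arbitrary Lie superalgebras, described the identities of some of them, and obtained a Jordan variety of fractional exponent.

What we add is a correspondence between arbitrary systems of identities that preserves and reflects the finite basis property. To our knowledge this has not been recorded. It rests on the following point: the translation of a Lie identity holds in the double for {\it all} values of the auxiliary odd variable, and not only for the distinguished value that recovers the Lie bracket.

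In Section 1 we translate identities of an arbitrary binary operation into identities of a commutative algebra. In Section 2 we evaluate these translations on the Jordan double. Section 3 contains the proof of the main theorem. Section 4 treats superalgebras on three generators, and Section 5 treats codimensions. In Section 6 we show that the Specht property of $\mathfrak K$ would also settle open cases of the noetherianity problem for $\mathrm{GL}$-algebras.

\section{Derived operations.}

Let $E=E_0\oplus E_1$ be the unital Grassmann algebra on generators $e_1,e_2,\dots$, and let $E'=E'_0\oplus E'_1$ be a second copy, on generators $e'_1,e'_2,\dots$. All tensor products of algebras are the ordinary ones, without signs.

We regard Lie identities as elements of the free non-associative algebra. Since the characteristic is zero, every variety is defined by multilinear identities. A variety of Lie algebras is {\it non-trivial} if it contains a non-zero algebra. In that case all its non-zero multilinear identities have degree at least $2$.

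\begin{definition}
Let $R$ be a commutative algebra and $w\in R\otimes E'_1$. The {\it derived algebra} $R_w$ is the space $R\otimes E'_0$ with the product
\[ [p,q]_w=(pw)(qw). \]
\end{definition}

Let $u(x_1,\dots,x_m)$ be a multilinear non-associative monomial. Replace every product $st$ occurring in $u$ by $(sy)(ty)$. The resulting word contains $2m-2$ occurrences of $y$. Rename them $y_1,\dots,y_{2m-2}$ from left to right, and take the alternating sum over all permutations of these variables. We denote the result by $u^\sharp$ and extend the map $f\mapsto f^\sharp$ linearly to multilinear polynomials of degree $m$.

\begin{lemma}\label{transl}
Let $f$ be a multilinear non-associative polynomial. A commutative algebra $R$ satisfies $f^\sharp=0$ if and only if $R_w$ satisfies $f=0$ for every $w\in R\otimes E'_1$.
\end{lemma}
\noindent{\bf Proof.} Let $m=\deg f$. Take $p_i=r_i\otimes\varepsilon_i$ with $r_i\in R$, $\varepsilon_i\in E'_0$, and $w=\sum_{j=1}^k s_j\otimes\eta_j$ with $s_j\in R$, $\eta_j\in E'_1$. The $\varepsilon_i$ are central, while the $\eta_j$ anticommute and have square zero. Hence in $R_w$ the value $f(p_1,\dots,p_m)$ equals
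\[
\sum_{j_1<\dots<j_{2m-2}} f^\sharp(r_1,\dots,r_m;s_{j_1},\dots,s_{j_{2m-2}})\otimes
\varepsilon_1\cdots\varepsilon_m\,\eta_{j_1}\cdots\eta_{j_{2m-2}} .
\]
If $f^\sharp$ is an identity of $R$, this sum vanishes, and by multilinearity $f$ is an identity of $R_w$. For the converse take $k=2m-2$, $\varepsilon_i=1$ and $\eta_j=e'_j$. \hfill$\Box$

\section{The Jordan double.}

Let $L$ be a Lie algebra. On $L\otimes E$ we use the product $[l\otimes\xi,l'\otimes\xi']=[l,l']\otimes\xi\xi'$ and the right action of $E$ on the second factor. For $a\in L\otimes E_0$, \ $b,b'\in L\otimes E_1$ and $c\in E_1$ we have
\begin{equation}\label{rules}
[a,a]=0,\qquad [b,b']=[b',b],\qquad [[b,b],b]=0,\qquad c^2=0 .
\end{equation}
The third equality follows from the Jacobi identity, because a product of three odd elements of $E$ is invariant under cyclic permutations. An odd factor $c$ can be taken out of a product of homogeneous elements at the cost of a sign.

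Let $J(L)$ be the space $(L\otimes E_0)\oplus(L\otimes E_1)\oplus E_1$ with the multiplication
\begin{equation}\label{prod}
(a,b,c)(a',b',c')=([b,b'],\ ac'+a'c,\ 0).
\end{equation}
We call the three summands $A$, $B$ and $C$. The following check is included for completeness; compare \cite{Pop}, \cite{PS}.

\begin{lemma}\label{inK}
The algebra $J(L)$ belongs to $\mathfrak K$.
\end{lemma}
\noindent{\bf Proof.} Commutativity follows from (\ref{rules}). Let $x=(a,b,c)$ and $y=(a',b',c')$. Then
\[ x^2=([b,b],\,2ac,\,0),\qquad x^2y=([2ac,b'],\ [b,b]c',\ 0). \]
Therefore
\[ (x^2y)x=\bigl([[b,b]c',b],\ [2ac,b']c,\ 0\bigr),\qquad
x^2(yx)=\bigl([2ac,\ ac'+a'c],\ 0,\ 0\bigr). \]
Up to scalars, the terms on the right are $[[b,b],b]c'$, \ $[a,b']c^2$, \ $[a,a]cc'$ and $[a,a']c^2$. They all vanish by (\ref{rules}).

Finally, $J(L)^2\subseteq A\oplus B$, \ $(A\oplus B)^2\subseteq A$ and $A(A\oplus B)=0$. This gives the last identity of (\ref{K}). \hfill$\Box$

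The next lemma is the key step.

\begin{lemma}\label{key}
Let $f$ be a multilinear non-associative polynomial of degree $m\ge2$. Then $J(L)$ satisfies $f^\sharp=0$ if and only if $L$ satisfies $f=0$.
\end{lemma}
\noindent{\bf Proof.} Consider the subalgebra
\[ \Lambda=(E_0\otimes E'_0)\oplus(E_1\otimes E'_1) \]
of $E\otimes E'$. It is commutative and associative. Hence $L\otimes\Lambda$ is a Lie algebra and satisfies all multilinear identities of $L$.

Fix an arbitrary $w\in J(L)\otimes E'_1$, and let $\gamma\in E_1\otimes E'_1$ be its $C$-component. For $p\in J(L)\otimes E'_0$ let
\[ \beta(p)\in L\otimes E_1\otimes E'_1\subseteq L\otimes\Lambda \]
be the $B$-component of $pw$.

By (\ref{prod}), the $C$-component of any product is zero. Also by (\ref{prod}), the product of two elements with zero $C$-components depends only on their $B$-components. Thus
\[ [p,q]_w=\bigl([\beta(p),\beta(q)],\,0,\,0\bigr), \]
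where the bracket on the right is taken in $L\otimes\Lambda$. Multiplying this element by $w$, we obtain
\[ \beta([p,q]_w)=[\beta(p),\beta(q)]\,\gamma . \]
By induction on the degree, every monomial $u$ of degree $k\ge1$, evaluated in $J(L)_w$, satisfies
\[ \beta(u(p_1,\dots,p_k))=u(\beta(p_1),\dots,\beta(p_k))\,\gamma^{k-1}. \]
Apply this to the two factors of each monomial of $f$. We get, in $J(L)_w$,
\begin{equation}\label{value}
f(p_1,\dots,p_m)=\bigl(f(\beta(p_1),\dots,\beta(p_m))\,\gamma^{m-2},\ 0,\ 0\bigr).
\end{equation}
If $f$ is an identity of $L$, then (\ref{value}) vanishes for all $w$ and all $p_i$. So $f^\sharp$ is an identity of $J(L)$ by Lemma \ref{transl}.

Conversely, suppose that $f(l_1,\dots,l_m)\ne0$ for some $l_i\in L$. Take
\[ w=\sum_{j=1}^{2m-2}(0,0,e_j)\otimes e'_j,\qquad p_i=(l_i\otimes1,0,0)\otimes1 . \]
Then $\gamma=\sum_j e_j\otimes e'_j$ and $\beta(p_i)=l_i\otimes\gamma$. The first component of (\ref{value}) equals $f(l_1,\dots,l_m)\otimes\gamma^{2m-2}$. The elements $e_j\otimes e'_j$ commute and have square zero, so
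\[ \gamma^{2m-2}=(2m-2)!\prod_{j=1}^{2m-2}(e_j\otimes e'_j)\ne0 . \]
By Lemma \ref{transl}, $f^\sharp$ is not an identity of $J(L)$. \hfill$\Box$

\section{The finite basis property.}

\begin{definition}
For a non-trivial variety $\mathfrak V$ of Lie algebras, $\mathfrak J(\mathfrak V)$ is the class of all $R\in\mathfrak K$ such that $R_w\in\mathfrak V$ for every $w\in R\otimes E'_1$.
\end{definition}

\begin{lemma}\label{basis}
Let $S$ be any set of multilinear non-associative polynomials defining $\mathfrak V$ in the class of all algebras. Then $\mathfrak J(\mathfrak V)$ is the subvariety of $\mathfrak K$ defined by $S^\sharp=\{f^\sharp \mid f\in S\}$. Moreover, for every Lie algebra $L$,
\begin{equation}\label{member}
J(L)\in\mathfrak J(\mathfrak V)\quad\Longleftrightarrow\quad L\in\mathfrak V .
\end{equation}
\end{lemma}
\noindent{\bf Proof.} The first assertion follows from Lemma \ref{transl}. The second follows from the first and from Lemmas \ref{inK} and \ref{key}, since the non-zero elements of $S$ have degree at least $2$. \hfill$\Box$

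\begin{theorem}\label{main}
For non-trivial varieties $\mathfrak V$, $\mathfrak W$ of Lie algebras over $F$:
\begin{enumerate}
\item $\mathfrak V\subseteq\mathfrak W$ if and only if $\mathfrak J(\mathfrak V)\subseteq\mathfrak J(\mathfrak W)$;
\item $\mathfrak V$ is finitely based if and only if $\mathfrak J(\mathfrak V)$ is finitely based.
\end{enumerate}
In particular, if $\mathfrak K$ is Specht, then every variety of Lie algebras over $F$ is finitely based.
\end{theorem}
\noindent{\bf Proof.} 1. By definition, $\mathfrak V\subseteq\mathfrak W$ implies $\mathfrak J(\mathfrak V)\subseteq\mathfrak J(\mathfrak W)$. Assume the latter inclusion, and let $L\in\mathfrak V$. By (\ref{member}), $J(L)\in\mathfrak J(\mathfrak V)\subseteq\mathfrak J(\mathfrak W)$. By (\ref{member}) again, $L\in\mathfrak W$.

2. If $\mathfrak V$ is finitely based, we can choose the set $S$ of Lemma \ref{basis} finite. Then $\mathfrak J(\mathfrak V)$ is defined by commutativity, (\ref{K}) and the finite set $S^\sharp$.

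Conversely, suppose that $\mathfrak J(\mathfrak V)$ has a finite basis. Let $S$ be the set of all multilinear identities of $\mathfrak V$. Each identity of the finite basis follows from commutativity, (\ref{K}) and finitely many elements of $S^\sharp$. So there is a finite set $S_0\subseteq S$ such that $S_0^\sharp$ defines $\mathfrak J(\mathfrak V)$ in $\mathfrak K$. We may assume that $S_0$ contains the anticommutative law and the Jacobi identity. Then $S_0$ defines a finitely based Lie variety $\mathfrak W\supseteq\mathfrak V$. By Lemma \ref{basis}, $\mathfrak J(\mathfrak W)=\mathfrak J(\mathfrak V)$, and so $\mathfrak W=\mathfrak V$ by part 1.

The last assertion follows from part 2, since the trivial variety is finitely based. \hfill$\Box$

\section{Finitely generated superalgebras.}

Let $\mathcal J(L)$ be the superalgebra with even part $L$ and odd part $\bar L\oplus Fv$, where $\bar L$ is a copy of the space $L$. Its only non-zero products are
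\[ l\cdot v=v\cdot l=\bar l,\qquad \bar l\cdot\bar l'=[l,l']\qquad(l,l'\in L). \]
The Grassmann envelope of $\mathcal J(L)$ is $J(L)$. Hence $\mathcal J(L)$ is a $\mathfrak K$-superalgebra, and in particular a Jordan superalgebra.

Let $\Phi$ be the free $\mathfrak K$-superalgebra on two even generators $x_1,x_2$ and one odd generator $y$. A {\it $T_2$-ideal} of $\Phi$ is a graded ideal that is stable under all graded endomorphisms.

\begin{theorem}\label{super}
If $\Phi$ satisfies the ascending chain condition on $T_2$-ideals, then every variety of Lie algebras over $F$ is finitely based.
\end{theorem}
\noindent{\bf Proof.} Suppose that some Lie variety is not finitely based. Then the free Lie algebra of countable rank contains a strictly ascending chain of verbal ideals $I_1\subsetneq I_2\subsetneq\cdots$.

Let $L_2$ be the free Lie algebra on $x_1,x_2$, and let $N=[L_2,L_2]$. By the Shirshov--Witt theorem $N$ is free. Its rank is countably infinite, because $N/[N,N]$ is infinite dimensional. Hence the verbal ideals $H_i=I_i(N)$ form a strictly ascending chain.

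Every endomorphism of $L_2$ preserves $N$, and therefore preserves $H_i$. A span of values of multilinear polynomials on the ideal $N$ is stable under inner derivations of $L_2$. Thus each $H_i$ is a fully invariant ideal of $L_2$. In particular it is homogeneous, and its elements are identities of $Q_i=L_2/H_i$.

Let $\Gamma_i\subseteq\Phi$ be the $T_2$-ideal of graded identities of $\mathcal J(Q_i)$ in the variables $x_1,x_2,y$. Since $\mathcal J(Q_{i+1})$ is a quotient of $\mathcal J(Q_i)$, we have $\Gamma_i\subseteq\Gamma_{i+1}$.

Choose a homogeneous element $h\in H_{i+1}\setminus H_i$, of degree $m\ge2$, and write it as a linear combination of Lie monomials. Let $\tilde h\in\Phi$ be obtained by replacing every bracket $[s,t]$ by $(sy)(ty)$.

Let $Q$ be any Lie algebra. An arbitrary odd element of $\mathcal J(Q)$ has the form $y=\bar q+\lambda v$. For $l,l'\in Q$ we have $ly=\lambda\bar l$, so $(ly)(l'y)=\lambda^2[l,l']$. Consequently
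\[ \tilde h(l_1,l_2,\bar q+\lambda v)=\lambda^{2m-2}\,h(l_1,l_2). \]
This vanishes identically for $Q=Q_{i+1}$. For $Q=Q_i$ it is non-zero when $\lambda=1$ and $l_1,l_2$ are the images of $x_1,x_2$. Hence $\tilde h\in\Gamma_{i+1}\setminus\Gamma_i$, and the chain $(\Gamma_i)$ is strictly ascending. \hfill$\Box$

So an extension of the theorem of Vais and Zelmanov to superalgebras, even to solvable ones on three generators, would solve the Specht problem for Lie algebras.

\section{Codimensions.}

For an algebra $R$, let $c_n(R)$ be the dimension of the space of multilinear polynomials in $n$ variables modulo the identities of $R$. Codimensions of particular doubles were studied in \cite{Pop}. The following bounds hold for all of them.

\begin{theorem}\label{growth}
For every Lie algebra $L$ and every $n\ge2$,
\[ c_{\lceil n/2\rceil}(L)\ \le\ c_n(J(L))\ \le\ 3^n\max_{1\le m\le n/2+1}c_m(L). \]
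\end{theorem}
\noindent{\bf Proof.} \underline{The upper bound.} It suffices to evaluate a multilinear polynomial on arguments of the forms $l\otimes\xi\in A$, \ $l\otimes\xi\in B$ and $\xi\in C$. There are $3^n$ ways to assign these types to the variables. Fix one assignment, and suppose that $m$ variables have type $A$ or $B$.

The only non-zero products are $B\cdot B\subseteq A$ and $A\cdot C\subseteq B$. Consider a non-zero monomial with $j$ arguments of type $A$. Induction on the degree shows that it has $m+j-2$ arguments of type $C$ if its value lies in $A$, and $m+j-1$ such arguments if its value lies in $B$. So an assignment can give non-zero values only if $m\ge1$ and $n\ge2m-2$.

For such an assignment, the value of a polynomial $g$ has the form $g_0(l_1,\dots,l_m)\otimes\xi_1\cdots\xi_n$. Here $g_0$ is a multilinear Lie polynomial that depends linearly on $g$ and does not depend on the arguments. If all these $g_0$ are identities of $L$, then $g$ is an identity of $J(L)$. This proves the upper bound.

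\underline{The lower bound.} For a commutative algebra $R$ and $w\in R\otimes E'_1$, define a product on $R\otimes E'_1$ by $\{p,q\}=(pq)w$. Let $f$ be a multilinear polynomial of degree $m$. Take for $R$ the free commutative algebra, and evaluate $f$ with this product at
\[ p_i=x_i\otimes e'_i,\qquad w=\sum_{j=1}^{m-1}y_j\otimes e'_{m+j}. \]
The result has the form $f^\flat\otimes e'_1\cdots e'_{2m-1}$, where $f^\flat$ is multilinear of degree $2m-1$ and depends linearly on $f$.

Now specialize to $J(L)$ by $x_i=(0,l_i\otimes e_i,0)$ and $y_j=(0,0,e_{m+j})$. With $\gamma$ as in Lemma \ref{key}, we have
\[ \{(0,b,0),(0,b',0)\}=(0,[b,b']\gamma,0). \]
So the $B$-component of $f(p_1,\dots,p_m)$ is
\[ f(l_1,\dots,l_m)\otimes\gamma^{m-1}\prod_{i=1}^m(e_i\otimes e'_i). \]
This is non-zero whenever $f(l_1,\dots,l_m)\ne0$. Hence polynomials that are independent modulo the identities of $L$ have images $f^\flat$ that are independent modulo the identities of $J(L)$. Thus $c_m(L)\le c_{2m-1}(J(L))$.

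Finally, $(0,l_1\otimes e_1,0)=(l_1\otimes1,0,0)(0,0,e_1)$. So the same argument works after replacing $x_1$ by a product of two variables, and $c_m(L)\le c_{2m}(J(L))$. \hfill$\Box$

Write $a_n\asymp b_n$ if $a_n/b_n$ lies between two positive constants for large $n$, and let $\ln^{(k)}$ be the $k$-fold iterated logarithm. Let $L_q$ be the free solvable Lie algebra of countable rank and derived length $q\ge3$. Petrogradsky \cite{Pet} proved that
\[ c_m(L_q)=\frac{m!\,(1+o(1))^m}{(\ln^{(q-2)}m)^m}. \]
For the free Lie algebra $L_\infty$ of countable rank, $c_m(L_\infty)=(m-1)!$. Theorem \ref{growth} now gives an infinite scale of overexponential growth inside $\mathfrak K$.

\begin{corollary}
For $q\ge3$ we have
\[ c_n(J(L_q))^{1/n}\asymp\sqrt{n/\ln^{(q-2)}n},\qquad c_n(J(L_\infty))^{1/n}\asymp\sqrt n . \]
\end{corollary}

\section{Equivariant ideals.}

Let $V$ be a vector space of countably infinite dimension, and let $P$ be a polynomial functor of finite length. A {\it $\mathrm{GL}$-ideal} of the symmetric algebra $\mathrm{Sym}(P(V))$ is an ideal stable under all linear endomorphisms of $V$. Whether such ideals always satisfy the ascending chain condition is a central open question about $\mathrm{GL}$-algebras; see \cite{CDS}. It is known for $P(V)=\Lambda^2V$ \cite{NSS}.

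Let $\mathrm{Lie}_d(V)$ be the component of degree $d$ of the free Lie algebra on $V$.

\begin{theorem}
If $\mathfrak K$ is Specht, then for every $d\ge2$ the $\mathrm{GL}$-ideals of $\mathrm{Sym}(\mathrm{Lie}_d(V))$ satisfy the ascending chain condition.
\end{theorem}
\noindent{\bf Proof.} Let $L$ be the free Lie algebra on $V$, and let $K$ be the sum of its components of degree greater than $d$. Put $Q=L/K$ and $M=K/[K,K]$, and let $U$ be the enveloping algebra of $Q$. The adjoint action makes $M$ a left $U$-module. The algebra $Z=\mathrm{Sym}(\mathrm{Lie}_d(V))$ is a central subalgebra of $U$.

For a $\mathrm{GL}$-ideal $\mathfrak a$ of $Z$, let $T(\mathfrak a)$ be the preimage of $\mathfrak aM$ in $K$. It is an ideal of $L$, because $Z$ is central. An endomorphism of $L$ acts on $Z$ through the induced linear map of $V=L/[L,L]$. Hence $T(\mathfrak a)$ is a verbal ideal. By Theorem \ref{main}, the verbal ideals of $L$ satisfy the ascending chain condition. So it remains to show that $\mathfrak aM$ determines $\mathfrak a$.

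We use the Fox derivative $D:L\to U\otimes V$. It is the linear map determined by
\[ Dx=1\otimes x\quad(x\in V),\qquad D[s,t]=\bar s\,Dt-\bar t\,Ds, \]
where the bar denotes the image in $Q$. It induces a homomorphism of $U$-modules $M\to U\otimes V$.

Take two distinct basis vectors $y,z$ of $V$, and let $\mu\in M$ be the class of $(\mathrm{ad}\,y)^dz$. The coefficient of $z$ in $D\mu$ is $y^d$. If $b\in Z$ and $bM\subseteq\mathfrak aM$, then applying $D$ to $b\mu$ gives $by^d\in\mathfrak aU$. Since $d\ge2$, the Poincar\'e--Birkhoff--Witt theorem shows that $U$ is a free $Z$-module with a basis containing $y^d$. Therefore $b\in\mathfrak a$, and
\[ \mathfrak a=\{b\in Z\mid bM\subseteq\mathfrak aM\}. \]
This completes the proof. \hfill$\Box$

The natural remaining question is the converse of the last assertion of Theorem \ref{main}: does the Specht property for Lie algebras imply the Specht property for $\mathfrak K$, or even for all Jordan algebras?

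\end{document}
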